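\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
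\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Horizontal non-vanishing of Heegner points\\ by Galois conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a modular abelian variety of $\GL_2$-type over a totally real field $F$, and let $K/F$ run through CM quadratic extensions carrying a self-dual twist of $A$ with given conductor and root number $-1$. Burungale and Tian proved that the number of such twists with non-zero central derivative tends to infinity. Their proof uses the Andr\'e--Oort conjecture and open image theorems for $A$.

We give a short proof which uses neither. It compares the size of the Galois orbit of one Heegner point with the orders of the characters occurring in that point. It also shows that the number of twists is $\gg\log|D_K|$.
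\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An L-function with root number $-1$ has a zero at its centre, and in a natural family this zero should usually be simple. For twists of a modular abelian variety by characters of a CM field, the Gross--Zagier formula turns this into a question about Heegner points. This note concerns the horizontal form of the question, in which the conductor of the characters is fixed and the CM field moves.

We fix the following data throughout. The field $F$ is totally real, with ad\`ele ring $\BA$, and $\fc$ is a non-zero ideal of $\CO_F$. The cuspidal representation $\pi$ of $\GL_2(\BA)$ has parallel weight two, conductor $\fn$ and central character $\omega$. It corresponds to a simple abelian variety $A/F$ of $\GL_2$-type, together with an embedding into $\BC$ of the field $M=\CO\otimes\BQ$, where $\CO=\End_F(A)$.

Given a CM quadratic extension $K/F$, write $\fX_{K,\fc}$ for the set of finite order Hecke characters $\chi$ of $K$ such that
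\begin{itemize}
\item[(C1)] $\omega\cdot\chi|_{\BA^\times}=1$,
\item[(C2)] $\chi$ has conductor $\fc\CO_K$.
\end{itemize}
Under (C1) the Rankin--Selberg L-function $L(s,\pi,\chi)$ is self-dual, with centre $1/2$ and root number $\epsilon(\pi,\chi)=\pm1$.

The theorem to be reproved is \cite[Thm.~1.3]{BT}.

\begin{thm}[Burungale--Tian]\label{main}
Let $\Theta$ be an infinite set of CM quadratic extensions $K/F$, for each of which some $\chi_0\in\fX_{K,\fc}$ has $\epsilon(\pi,\chi_0)=-1$.

\textup{(1)} We have
$$\lim_{K\in\Theta}\#\big\{\chi\in\fX_{K,\fc}\ \big|\ L'(1/2,\pi,\chi)\neq0\big\}=\infty.$$

\textup{(2)} If $M\cap K=\BQ$ for almost all $K\in\Theta$, then
$$\lim_{K\in\Theta}\#\big\{\chi\in\fX_{K,\fc}\ \big|\ \rank_{\CO[\chi]}A(\ov\BQ)^\chi=1,\ \Sha(A/H_\chi)^\chi\text{ is finite}\big\}=\infty.$$
\end{thm}

In \cite{BT}, part (2) is obtained from part (1) by quoting the descent of Kolyvagin and Nekov\'a\v{r}. We leave that step as it is. The notation of part (2), the quoted result and its published scope are given in \S\ref{descent}.

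We prove part (1) in a quantitative form. Call a pair $(K,\chi_0)$ \emph{admissible} if $K/F$ is a CM quadratic extension and $\chi_0$ is a finite order Hecke character of $K$ which satisfies (C1), has conductor dividing $\fc\CO_K$, and has $\epsilon(\pi,\chi_0)=-1$. Let $h_K$ be the class number of $K$ and $D_K$ its discriminant. Let $\Pic_{K/F}$ be the class group of $K$ modulo the classes coming from $F$.

\begin{thm}\label{quant}
There are constants $a,b>0$, depending only on $\pi$, $A$ and $\fc$, such that every admissible pair $(K,\chi_0)$ satisfies
$$\#\big\{\psi:\Pic_{K/F}\to\BC^\times\ \big|\ \ord_{s=1/2}L(s,\pi,\chi_0\psi)=1\big\}\ \geq\ a\log h_K-b.$$
In particular, the left side is $\gg\log|D_K|$ once $|D_K|$ is large.
\end{thm}

For elliptic curves the proof gives the following.

\begin{cor}\label{ell}
Let $E/F$ be a modular elliptic curve. Let $K/F$ be a CM quadratic extension over which $E$ has root number $-1$, and let $H_K$ be its Hilbert class field. If $|D_K|$ is large, then
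$$\rank_\BZ E(H_K)\gg_E\log|D_K|.$$
\end{cor}

Much more is known when $F=\BQ$. Nekov\'a\v{r} and Schappacher \cite{NS} showed that only finitely many Heegner points on a quotient of $J_0(N)$ are torsion. For $\fc=1$, lower bounds by a power of $|D_K|$ are due to Michel and Venkatesh \cite{MV}, under a hypothesis on small split primes, and to Templier \cite{Te}, who uses equidistribution and subconvexity. For general $F$ and $\fc$, the proof in \cite{BT} turns a bound on the number of non-vanishing twists into bounded linear relations among conjugate Heegner points. It excludes these relations by the Andr\'e--Oort conjecture for powers of a Shimura curve. It controls torsion by the theorems of Ribet and Momose, with a separate treatment of the CM case.

Our argument takes place on the curve itself. Let $y$ be a Heegner point, taken modulo torsion, and let $\Sigma$ be the set of characters which occur in it. We estimate the number of Galois conjugates of $y$ in two ways.
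\begin{itemize}
\item[--] There are $\gg h_K$ conjugates. Indeed, the CM point has at least $h_K$ conjugates, the modular parametrisation is finite, and the torsion is bounded.
\item[--] There are at most $\exp(O(|\Sigma|))$ conjugates. Indeed, $y$ has coefficients in a fixed number field, so $\Sigma$ is stable under conjugation of character values over that field. A small $\Sigma$ therefore consists of a few characters of small order.
\end{itemize}
The Gross--Zagier formula then shows that every $\chi\in\Sigma$ gives a simple zero. The bound for the torsion comes from the resultant of two Frobenius polynomials and holds for any abelian variety. Apart from the Gross--Zagier formula and the theory needed to set it up, we use only class field theory, Weil's theorem on Frobenius eigenvalues and the growth of $h_K$.

Several of these ideas are borrowed. Playing the degree of a CM point against torsion over ring class fields goes back to \cite{NS}. Spreading non-vanishing by conjugating characters is Rohrlich's method \cite{Ro}. The closest earlier work is that of Burungale, Hida and Tian \cite{BHT} on non-vanishing modulo $p$ for $F=\BQ$. They obtain a bound $(\log|D_K|)^{1-\epsilon}$ from a Galois-stable set of characters which generates a large group, and our count of characters is a version of theirs. To see that the group is large they use equidistribution or the Igusa tower, under hypotheses on $p$ and $K$. The sorting of pairs $(K,\chi_0)$ by local type follows \cite{BT}. What we add is the observation that in characteristic zero the degree of a single CM point suffices, together with the elementary proof of the torsion bound. No lemma of \cite{BT} or \cite{BHT} is used. The separate theorem of \cite{BT} for root number $+1$ is not considered here.

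The torsion bound is in \S2. In \S3 we recall the theory of Heegner points, choose test vectors and carry out the count. The statements above are deduced in \S4.

\section*{Notation}

We take $\ov\BQ\subset\BC$ and write $G_k=\Gal(\ov\BQ/k)$ for a number field $k$. A hat denotes tensor product with $\wh\BZ$, and a subscript $\BQ$ denotes tensor product with $\BQ$.

Let $K/F$ be a CM quadratic extension, with quadratic character $\eta$. For a non-zero ideal $\fm$ of $\CO_F$, put
$$U_K(\fm)=\{u\in\wh\CO_K^\times\mid u\equiv1\bmod\fm\},$$
and let $K(\fm)$ be the ray class field of modulus $\fm\CO_K$. The reciprocity map $t\mapsto\sigma_t$, normalised as in \cite{YZZ}, identifies $\wh K^\times/K^\times U_K(\fm)$ with $\Gal(K(\fm)/K)$. Finite order Hecke characters of $K$ are trivial at infinity. We view them as characters of $\wh K^\times$ and of $G_K$.

\section{Torsion over ray class fields}

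This section bounds the torsion over $K(\fm)$ independently of $K$. The point is that a fixed power of Frobenius is conjugate to its inverse in each of the groups $\Gal(K(\fm)/F)$.

\begin{prop}\label{torsion}
For each non-zero ideal $\fm$ of $\CO_F$ there is an integer $r\geq1$ which kills the torsion subgroup of $A(K(\fm))$ for every CM quadratic extension $K/F$.
\end{prop}

\begin{proof}
Let $e$ be the order of the ray class group of $F$ of modulus $\fm$. The extension $K(\fm)/F$ is Galois. Choose $\tau\in\Gal(K(\fm)/F)$ which is non-trivial on $K$. For $t\in\wh K^\times$ we have $\sigma_t\cdot\tau\sigma_t\tau^{-1}=\sigma_{t\bar t}$ with $t\bar t\in\wh F^\times$. The map $\wh F^\times\to\Gal(K(\fm)/K)$ factors through the ray class group of $F$, so
\begin{equation}\label{inv}
\tau\sigma^e\tau^{-1}=\sigma^{-e}\qquad\text{for all }\sigma\in\Gal(K(\fm)/K).
\end{equation}

Fix a place $v$ of $F$ where $A$ has good reduction, with residue field of characteristic $p$ and order $q$. Let $\phi\in G_F$ be an arithmetic Frobenius at $v$ and put $s=\phi^{2e}$. By Weil's theorem, the characteristic polynomial $Q(T)$ of $s$ on the Tate module $T_\ell A$ lies in $\BZ[T]$, is independent of $\ell\neq p$, and has all its roots of absolute value $q^e$. The roots of $Q^*(T)=T^{2\dim A}Q(1/T)$ have absolute value $q^{-e}$. Hence the resultant $r_v$ of $Q$ and $Q^*$ is a non-zero integer. It lies in the ideal $(Q,Q^*)$ of $\BZ[T]$ and does not depend on $K$.

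Let $W$ be the prime-to-$p$ torsion of $A(K(\fm))$. It is a $\Gal(K(\fm)/F)$-module killed by $Q(s)$. Since $\phi^2\in G_K$, relation \eqref{inv} gives $\tau s\tau^{-1}=s^{-1}$ on $W$. So $Q(s^{-1})=\tau Q(s)\tau^{-1}$ kills $W$. Therefore $Q^*(s)$ kills $W$, and so does $r_v$.

Now take $r=|r_vr_{v'}|$ for two good places $v,v'$ of different residue characteristics.
\end{proof}

\section{Non-vanishing of Heegner points}

This section shows that many characters occur in a suitable Heegner point.

\subsection{Setup}\label{setup}

We recall four standard results in the form given by Yuan, Zhang and Zhang \cite[Ch.~1 and Ch.~3]{YZZ}. There is a summary in \cite[\S1.2]{CST}.

\medskip
\noindent\emph{Local periods} (Tunnell \cite{Tu}, Saito \cite{Sa}; see \cite[Thm.~1.3]{YZZ}).
Let $\chi$ be a finite order Hecke character of $K$ satisfying (C1). For each place $v$ of $F$ there is exactly one quaternion algebra $B_v/F_v$ such that $K_v$ embeds in $B_v$, the representation $\pi_v$ has a Jacquet--Langlands transfer $\pi_v^B$ to $B_v^\times$, and
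\begin{equation}\label{TS}
\Hom_{K_v^\times}(\pi_v^B\otimes\chi_v,\BC)\neq0.
\end{equation}
Its invariant is $\epsilon(1/2,\pi_v,\chi_v)\chi_v\eta_v(-1)$. It is split at finite $v\nmid\fn$ and non-split at $v\mid\infty$, and the product of the invariants is $\epsilon(\pi,\chi)$. Write $\BB(\chi)$ for the quaternion algebra over $\BA$ with components $B_v$. It is \emph{incoherent}, that is, ramified at an odd number of places, exactly when $\epsilon(\pi,\chi)=-1$.

\medskip
\noindent\emph{Shimura curves.}
Let $\BB$ be an incoherent quaternion algebra, ramified at all infinite places, to which $\pi$ transfers. Let $\BB_f$ be its finite part. Each open compact subgroup $U\subset\BB_f^\times$ gives a smooth projective curve $X_U/F$, with Jacobian $J_U$. The curve is connected over $F$, so $G_F$ permutes its geometric components transitively. The $M$-vector space
$$\pi_A=\varinjlim_U\Hom_F(J_U,A)_\BQ$$
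is a representation of $\BB_f^\times$, with
$$\pi_A^U=\Hom_F(J_U,A)_\BQ,\qquad \pi_A\otimes_M\BC\simeq\bigotimes_{v\nmid\infty}\pi_v^B.$$
Taking the Hodge class as base point, one regards an element of $\pi_A^U$ as a rational multiple of an $F$-morphism $X_U\to A$. If the element is non-zero, the morphism is non-constant on some geometric component. It is then non-constant on all of them, and hence finite.

\medskip
\noindent\emph{CM points.}
For any embedding of $\BA$-algebras $\BA_K\hookrightarrow\BB$, there is a point $P=(P_U)_U$ of $\varprojlim X_U$ fixed by $K^\times$. It is defined over $K^{\mathrm{ab}}$, and $\sigma_t$ acts on it as the Hecke translation by $t$. Thus
\begin{equation}\label{rec}
f(P)^{\sigma_t}=(tf)(P)\qquad\text{for }f\in\pi_A\otimes_M\BC,\ t\in\wh K^\times.
\end{equation}
In the complex uniformisation by $B^\times\backslash(\BC-\BR)\times\BB_f^\times/U$, with $B/F$ a nearby quaternion algebra, we have $P_U^{\sigma_t}=[z,t]$. Here $z$ has stabiliser $K^\times$ in $B^\times$. Hence
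\begin{equation}\label{stab}
P_U^{\sigma_t}=P_U\iff t\in K^\times(U\cap\wh K^\times).
\end{equation}
For a finite order character $\chi$, put
$$P_\chi(f)=\int_{\Gal(K^{\mathrm{ab}}/K)}\chi(\sigma)f(P)^\sigma\,d\sigma\ \in\ A(K^{\mathrm{ab}})_\BQ\otimes_M\BC,$$
where the measure has total mass one.

\medskip
\noindent\emph{The Gross--Zagier formula} (\cite[Thm.~1.2]{YZZ}).
If $\chi$ satisfies (C1), then for all $f\in\pi_A\otimes_M\BC$ and $f'\in\pi_{A^\vee}\otimes_M\BC$,
\begin{equation}\label{GZ}
\langle P_\chi(f),P_{\chi^{-1}}(f')\rangle=\frac{\zeta_F(2)\,L'(1/2,\pi,\chi)}{4L(1,\eta)^2L(1,\pi,\mathrm{ad})}\,\alpha(f,f').
\end{equation}
Here $\langle\ ,\ \rangle$ is the N\'eron--Tate pairing, $\alpha$ is a product of normalised local toric integrals, and the L-functions are complete.

\medskip
We need only one direction of the resulting criterion, so $\alpha$ never has to be evaluated.

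\begin{lem}\label{simple}
If $\chi$ satisfies \textup{(C1)} and $P_\chi(f)\neq0$ for some $f$, then $L(s,\pi,\chi)$ has a simple zero at $s=1/2$.
\end{lem}

\begin{proof}
By \eqref{rec} we have $P_\chi(tf)=\chi(t)^{-1}P_\chi(f)$ for all $f$ and $t$. As the map $P_\chi$ is non-zero, \eqref{TS} holds for every finite component of $\BB$. So $\BB=\BB(\chi)$, the root number is $-1$, and $L(1/2,\pi,\chi)=0$.

Let $f'$ be obtained from $f$ by composing with a polarisation $A\to A^\vee$ and conjugating the complex coefficients. This is well defined because the Rosati involution is complex conjugation on $M$. The left side of \eqref{GZ} is then a positive multiple of the N\'eron--Tate height of $P_\chi(f)$. The height is a positive definite Hermitian form, so $L'(1/2,\pi,\chi)\neq0$.
\end{proof}

\subsection{Test vectors}

Finitely many vectors $f$ serve for all admissible pairs.

\begin{lem}\label{test}
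There is a finite list of tuples $(\BB,U,\fm,L,f)$, with $\BB$ and $U$ as in \S\ref{setup}, $\fm$ a non-zero ideal of $\CO_F$, $L\subset\ov\BQ$ a finite extension of $M$, and $0\neq f\in\pi_A^U\otimes_ML$, which has the following property. For every admissible pair $(K,\chi_0)$ there are a tuple in the list and an embedding $\BA_K\hookrightarrow\BB$ such that
\begin{itemize}
\item[(i)] $uf=\chi_0(u)^{-1}f$ for all $u\in\wh\CO_K^\times$,
\item[(ii)] $U_K(\fm)\subset U$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S$ be the set of finite places dividing $\fn\fc$. Define the \emph{type} of $(K,\chi_0)$ to be the isomorphism class of
$$\big(K_v,\ \chi_0|_{\CO_{K_v}^\times},\ \BB(\chi_0)_v\big)_{v\in S}.$$
Each $F_v$ has finitely many quadratic \'etale algebras, and $\chi_0|_{\CO_{K_v}^\times}$ factors through $(\CO_{K_v}/\fc)^\times$. So there are finitely many types, and it suffices to find one tuple for each.

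Fix an admissible pair $(K',\chi')$. The algebra $\BB=\BB(\chi')$ is incoherent and depends only on the type. For $v\in S$, fix an embedding $K'_v\hookrightarrow B_v$. By \eqref{TS} there are $\lambda_v\in\Hom_{K_v'^\times}(\pi_v^B\otimes\chi'_v,\BC)$ and $w_v\in\pi_v^B$ with $\lambda_v(w_v)\neq0$. Let $f_v$ be the average of $\chi'(u)\,uw_v$ over $u\in\CO_{K'_v}^\times$. This group acts on $f_v$ by $\chi'^{-1}$, and $f_v\neq0$ because $\lambda_v(f_v)=\lambda_v(w_v)$. For finite $v\notin S$ we have $B_v=M_2(F_v)$, and we let $f_v$ be the spherical vector.

The non-zero vector $\bigotimes f_v\in\pi_A\otimes_M\BC$ is fixed by $U^S=\prod_{v\notin S}\GL_2(\CO_{F_v})$, and $\prod_{v\in S}\CO_{K'_v}^\times$ acts on it by $\chi'^{-1}$. These are linear conditions defined over the number field $L=M(\chi'(\wh\CO_{K'}^\times))$. So they have a non-zero solution $f\in\pi_A\otimes_ML$. Choose an open compact subgroup $U=U^S\prod_{v\in S}U_v$ fixing $f$. Choose $\fm$ so that, for each $v\in S$, the group $U_v$ contains all units of $\CO_{K'_v}$ congruent to $1$ modulo $\fm$.

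Now let $(K,\chi_0)$ be any pair of the same type. For $v\in S$, embed $K_v$ through an isomorphism $K_v\simeq K'_v$ which matches the two characters on units. For finite $v\notin S$, embed $K_v$ in $M_2(F_v)$ by choosing an $\CO_{F_v}$-basis of $\CO_{K_v}$. Then $\CO_{K_v}^\times$ lands in $\GL_2(\CO_{F_v})$, and $\chi_0$ is trivial on it. At infinite places use any embedding of $\BC$ in the Hamilton quaternions. The resulting embedding $\BA_K\hookrightarrow\BB$ satisfies (i) and (ii).
\end{proof}

\subsection{Non-vanishing}

We can now count the characters.

\begin{thm}\label{Heegner}
Let $(\BB,U,\fm,L,f)$ be a tuple from Lemma \ref{test}, and put $d=[L:\BQ]$. There is a constant $C$ with the following property. Let $(K,\chi_0)$ be an admissible pair with an embedding satisfying \textup{(i)} and \textup{(ii)}. Let $\Sigma$ be the set of characters $\chi$ of $G=\Gal(K(\fm)/K)$ such that $P_\chi(f)\neq0$. Then $\chi\chi_0^{-1}$ factors through $\Pic_{K/F}$ for every $\chi\in\Sigma$, and
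$$h_K\leq C\cdot3^{d|\Sigma|}.$$
\end{thm}

\begin{proof}
We first define $C$. Choose an $M$-linear form $\lambda:L\to M$ such that $f_1=(1\otimes\lambda)(f)\in\pi_A^U$ is non-zero. After scaling $\lambda$, we may represent $f_1$ by a morphism $X_U\to A$ over $F$. This morphism is finite by \S\ref{setup}; let $\delta$ bound the size of its geometric fibres. With $r$ as in Proposition \ref{torsion}, put $C=\delta r^{2\dim A}$. None of these choices involves $K$.

By (ii) and \eqref{stab}, the point $x=P_U$ is defined over $K(\fm)$. Put
$$y=f(x)\in A(K(\fm))_\BQ\otimes_ML.$$
For a character $\chi$ of $G$ we have $P_\chi(f)=|G|^{-1}\sum_{\sigma\in G}\chi(\sigma)y^\sigma$, an element of $V=A(K(\fm))_\BQ\otimes_M\ov\BQ$. So
\begin{equation}\label{fourier}
y=\sum_{\chi\in\Sigma}P_\chi(f),\qquad P_\chi(f)^\sigma=\chi(\sigma)^{-1}P_\chi(f).
\end{equation}

By (i) and (C1), the group $\wh\CO_K^\times\wh F^\times$ acts on $f$ by $\chi_0^{-1}$. By \eqref{rec} it acts on $y$ in the same way. Comparing with \eqref{fourier}, we see that each $\chi\in\Sigma$ agrees with $\chi_0$ on this group. This is the first assertion. For the second we bound the orbit $Gy$ from both sides.

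\medskip
\noindent\emph{Lower bound.}
The group $U\cap\wh K^\times$ is compact, so it lies in $\wh\CO_K^\times$. By \eqref{stab}, the orbit $Gx$ therefore has at least $h_K$ elements. Suppose that $x',x''\in Gx$ satisfy $f(x')=f(x'')$. Applying $1\otimes\lambda$ shows that $f_1(x')-f_1(x'')$ is a torsion point of $A(K(\fm))$. By Proposition \ref{torsion} it lies in $A[r]$, which has $r^{2\dim A}$ elements. So each fibre of $f:Gx\to Gy$ has at most $C$ elements, and
\begin{equation}\label{lower}
h_K\leq C\,|Gy|.
\end{equation}

\medskip
\noindent\emph{Upper bound.}
Let $\gamma\in G_L$ act on $V$ through the factor $\ov\BQ$. It fixes each $y^\sigma$, so it carries $P_\chi(f)$ to $P_{\gamma\circ\chi}(f)$. Hence $\Sigma$ is stable under $G_L$. Let $\chi_1,\dots,\chi_k$ represent its orbits, and let $n_i$ be the order of $\chi_i$. The orbit of $\chi_i$ has $[L(\mu_{n_i}):L]\geq\varphi(n_i)/d$ elements, where $\varphi$ is Euler's function. Thus
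$$\varphi(n_1)+\dots+\varphi(n_k)\leq d|\Sigma|.$$
Conjugate characters have the same kernel, so $\bigcap_i\ker\chi_i$ fixes $y$ by \eqref{fourier}. This subgroup has index at most $n_1\cdots n_k$ in $G$. Since $n\leq2\varphi(n)^2\leq3^{\varphi(n)}$ for every $n\geq1$, we obtain
\begin{equation}\label{upper}
|Gy|\leq n_1\cdots n_k\leq3^{d|\Sigma|}.
\end{equation}
The theorem follows from \eqref{lower} and \eqref{upper}.
\end{proof}

\begin{remark}
The order of $\chi_0$ may grow with $K$. This does no harm, because $L$ only has to contain the values of $\chi_0$ on $\wh\CO_K^\times$.
\end{remark}

\section{Main results}

It remains to deduce the statements of the introduction.

\subsection{Central derivatives}

The Brauer--Siegel theorem for fields of fixed degree \cite{Br} says that $\log(h_KR_K)\sim\frac12\log|D_K|$, where $R_K$ is the regulator. For a CM extension $K/F$, the ratio $R_K/R_F$ is $2^{[F:\BQ]-1}$ or $2^{[F:\BQ]-2}$ \cite[Prop.~4.16]{Wa}. So
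\begin{equation}\label{BS}
\log h_K\sim\tfrac12\log|D_K|\qquad\text{as }|D_K|\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{quant}]
Take the largest $C$ and the largest $d$ over the finite list of Lemma \ref{test}. For any admissible pair, Theorem \ref{Heegner} gives at least
$$\frac{\log h_K-\log C}{d\log3}$$
characters $\chi=\chi_0\psi$ with $\psi$ a character of $\Pic_{K/F}$ and $P_\chi(f)\neq0$. They satisfy (C1), so each gives a simple zero by Lemma \ref{simple}. The last assertion follows from \eqref{BS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(1)}]
For $K\in\Theta$ the given pair $(K,\chi_0)$ is admissible. Every twist of $\chi_0$ by a character of $\Pic_{K/F}$ again lies in $\fX_{K,\fc}$. Only finitely many $K$ have $|D_K|$ below a given bound, so the assertion follows from Theorem \ref{quant}.
\end{proof}

\subsection{Mordell--Weil and Tate--Shafarevich groups}\label{descent}

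\begin{proof}[Proof of Corollary \ref{ell}]
Take $A=E$, $\fc=\CO_F$ and $\chi_0=1$. The characters $\chi\in\Sigma$ are unramified, so the vectors $P_\chi(f)$ lie in $E(H_K)\otimes\BC$. They are non-zero and belong to distinct eigenspaces. Hence $\rank_\BZ E(H_K)\geq|\Sigma|$, and we conclude by Theorem \ref{Heegner} and \eqref{BS}.
\end{proof}

We turn to part (2) of Theorem \ref{main}. Let $\CO[\chi]\subset\BC$ be the ring generated by $\CO$ and the values of $\chi$, with $G_K$ acting through $\chi$. For an $\CO[G_K]$-module $N$, put $N^\chi=(N\otimes_\CO\CO[\chi])^{G_K}$. The rank condition is written $\dim A(\ov F)^\chi=[\CO:\BZ]$ in \cite{BT}; we read it, as usual, as rank one over the coefficient ring.

Let $H_\chi$ be any finite abelian extension of $K$ through which $\chi$ factors. When $\omega=1$ one may take the ring class field of conductor $\fc$. By restriction and corestriction, the finiteness of $\Sha(A/H_\chi)^\chi$ does not depend on this choice.

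The descent of Kolyvagin \cite{Ko} and Nekov\'a\v{r} \cite{Ne}, as invoked in \cite{BT} under the hypothesis of part (2), is the implication
\begin{equation}\label{KN}
P_\chi(f)\neq0\quad\Longrightarrow\quad\rank_{\CO[\chi]}A(\ov\BQ)^\chi=1\ \text{ and }\ \Sha(A/H_\chi)^\chi\text{ is finite}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(2)}]
The sets $\Sigma$ used for part (1) lie in $\fX_{K,\fc}$, their sizes tend to infinity, and their members have $P_\chi(f)\neq0$. Apply \eqref{KN}.
\end{proof}

\begin{remark}
The published statement \cite[Thm.~3.2]{Ne} gives \eqref{KN} when $\omega=1$ and $A$ does not acquire complex multiplication over any CM quadratic extension of $F$ contained in the field cut out by $\chi$. If $\omega=1$ and $A$ has no complex multiplication, this covers every $\chi$, with no condition on $M\cap K$. For other $A$, part (2) rests on \eqref{KN} in the generality in which \cite{BT} quote it, and we have not reproved that descent. Nothing else in this note depends on \eqref{KN}.
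\end{remark}

\end{document}
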